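\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[0]{\textit{Proof.~}}{\hfill \( \Box \) \vspace{2mm} }
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}

\title{A Short Proof of the $4/3$ Lower Bound\\ for the Subtour LP for Euclidean TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hougardy proved that the integrality ratio of the subtour LP tends to $4/3$ on a family of
Euclidean TSP instances whose points lie on three parallel lines. His proof rests on a structure
theorem for optimum tours. We replace this part by a one-paragraph parity count that is valid for
every tour, and obtain a self-contained proof of the theorem for the same range of parameters and
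all $L^p$-norms. A refinement of the count also gives his exact formula for the ratio, in a more
general form.
\end{abstract}

{\small\textbf{keywords:} traveling salesman problem; Euclidean TSP; subtour LP; integrality ratio;
parity argument}

\section{Introduction}

An instance of the \emph{traveling salesman problem} (TSP) consists of a finite set $V$ of points
and a length $c_e$ for each edge $e$ of the complete graph on $V$. A \emph{tour} is a cycle through
all points, and one wants to find a tour of minimum length. The standard lower bound on this length
is the \emph{subtour LP} of Dantzig, Fulkerson, and Johnson~\cite{DFJ1954}. Write $\delta(S)$ for the
set of edges with exactly one endpoint in $S$, and let $x(F)=\sum_{e\in F}x_e$. In its usual
undirected form the LP reads:

\begin{center}
\fbox{$\begin{array}{lrcll}
\text{minimize}   & \sum_e c_e x_e   &     &   & \\[2mm]
\text{subject to} & x(\delta(\{v\})) & =   & 2 & \text{for all } v\in V\\[1mm]
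                  & x(\delta(S))     & \ge & 2 & \text{for all } \emptyset\ne S\subsetneq V\\[1mm]
                  & 0~\le~x_e        & \le & 1 & \text{for all edges } e
\end{array}$}
\end{center}

We denote the length of a shortest tour by $\OPT$ and the optimum value of this program by $\LP$.
The quotient $\OPT/\LP$ is the \emph{integrality ratio} of the instance.

For \emph{metric TSP}, where the triangle inequality holds, Wolsey~\cite{Wol1980} bounded the ratio
by $3/2$. Karlin, Klein, and Oveis Gharan~\cite{KKO2022} lowered this bound by a very small constant.
The conjectured worst case is $4/3$. This value is approached by the shortest path metrics of graphs
that consist of three long paths joined at their ends (see~\cite{Wil1990,TV2024}).

For \emph{Euclidean TSP}, where $V$ is a subset of the plane, the lower bound $4/3$ is due to
Hougardy~\cite{Hou2014}. He places $n$ points at unit spacing on each of three parallel lines at
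distance $d$, and shows that the ratio tends to $4/3$ whenever $d\to\infty$ and $d/n\to0$. The
difficulty is that a tour may change lines anywhere, not only at the ends. He handles this with the
description of optimum tours for the convex-hull-and-line TSP by Deineko, van Dal, and
Rote~\cite{DDR1994}, followed by estimates for the cost of inserting pieces of the middle line
into the boundary of the convex hull.

Further Euclidean families with limit $4/3$ have been found since. Hougardy and Zhong~\cite{HZ2021}
analyze subdivisions of a plane drawing of $K_4$, again through the structure of optimum tours.
Zhong~\cite[Section~3]{Zho2021} gives a shorter and more general argument for ever finer subdivisions
of a plane 2-edge-connected graph. It uses $T$-joins, the fact that optimum tours do not cross
themselves, and a double limit. The drawing is kept fixed there, so the result as stated does not
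cover three lines with $d/n\to0$.

In Section~\ref{sec:main} we prove Hougardy's theorem from the definitions alone. A tour with $m$ edges
between different lines has length at least $md$, and a parity count shows that it also has length at
least $4(n-m)$. These two inequalities replace all structural information about optimum tours.
Section~\ref{sec:exact} is not needed for the theorem. It shows that the same count also yields the
exact ratios given in~\cite{Hou2014}.

The ingredients have predecessors. Playing off two bounds that depend on the number of long edges is
done in both~\cite{Hou2014} and~\cite{Zho2021}. Parity is the classical reason for the factor $4/3$ in
the three-path graphs, and our fractional solutions are the standard ones for these graphs. Counting the
tour edges that cross a vertical line is also a familiar tool, see for example~\cite{ABHK2020}. What we
add is the direct count in Lemma~\ref{lemma:tour} and its refinement in Lemma~\ref{lemma:sharp}.

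\section{The ratio 4/3 by counting crossings}\label{sec:main}

For an integer $n\ge2$ and a real number $d>0$, the instance $G(n,d)$ of~\cite{Hou2014} is the point set
$$ G(n,d) ~=~ \{(i,\,jd) ~:~ i=1,\ldots,n,~~ j=1,2,3\}. $$
It has three \emph{rows} and $n$ \emph{columns}. An edge between two different rows is called a
\emph{jump}. For $1\le i<n$ let $\ell_i$ be the vertical line halfway between columns $i$ and $i+1$.
A jump has length at least $d$, and an edge that crosses $k$ of the lines $\ell_i$ has length at
least $k$. Figure~\ref{fig:tour} illustrates the following proof.

\begin{lemma}\label{lemma:tour}
Every tour for $G(n,d)$ has length at least $4n/(1+4/d)$.
\end{lemma}

\begin{proof}
Consider a tour of length $L$ with $m$ jumps, so that $L\ge md$. Deleting the jumps leaves $m$ paths,
each contained in one row (a path may be a single point). Mark the rightmost point of each path.
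At least $n-m$ columns contain no marked point. If column $i$ is one of them, then each of its three
points lies on a path that reaches further to the right. Hence $i<n$, and three different paths cross
$\ell_i$. The tour is closed, so it crosses $\ell_i$ an even number of times, and thus at least four
times. Therefore
$$ L ~\ge~ 4(n-m) ~\ge~ 4n-4L/d, $$
which is the claim.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\def\d{2.236}
\draw[gray] (4.5,-0.6) -- (4.5,5.1) node[above,black] {\small $\ell_4$};
\draw[blue,thick] (1,2*\d) -- (12,2*\d);
\draw[blue,thick] (1,\d) -- (3,\d)  (4,\d) -- (9,\d)  (10,\d) -- (12,\d);
\draw[blue,thick] (1,0) -- (6,0)  (7,0) -- (12,0);
\draw[red,dashed,thick] (1,\d) -- (1,2*\d)  (12,\d) -- (12,2*\d)
   (3,\d) -- (1,0)  (6,0) -- (4,\d)  (9,\d) -- (7,0)  (12,0) -- (10,\d);
\foreach \x in {1,...,12}
  \foreach \y in {0,1,2}
    \fill (\x,\y*\d) circle (0.8mm);
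\foreach \x/\y in {12/2,3/1,9/1,12/1,6/0,12/0}
  \draw (\x,\y*\d) circle (2.2mm);
\end{tikzpicture}
\caption{A tour for $G(12,\sqrt5)$ with six jumps (dashed) and six marked points (circled).
Column~4 has no marked point, so three paths cross $\ell_4$, and parity forces a fourth crossing.}
\label{fig:tour}
\end{figure}

For completeness we also verify the well known fractional solution.

\begin{lemma}\label{lemma:fractional}
Let $V$ be partitioned into three paths, each with at least two points. Put $x_e=1$ on the edges of
the paths. Put $x_e=1/2$ on the triangle formed by their first points and on the triangle formed by
their last points, and put $x_e=0$ elsewhere. Then $x$ is feasible for the subtour LP.
\end{lemma}

\begin{proof}
The degree constraints clearly hold. Call each of the two triangles and each single path edge a
\emph{piece}. The support of $x$ stays connected when the edges of any one piece are deleted. So for
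$\emptyset\ne S\subsetneq V$ the cut $\delta(S)$ meets at least two pieces. Each piece that it meets
contributes exactly~$1$ to $x(\delta(S))$.
\end{proof}

The main result, Theorem~4 of~\cite{Hou2014}, now follows.

\begin{theorem}\label{thm:main}
If $d=d(n)$ satisfies $d\to\infty$ and $d/n\to0$ as $n\to\infty$, then the integrality ratio of
$G(n,d)$ tends to $4/3$.
\end{theorem}

\begin{proof}
Let $n$ be so large that $d\ge1$. Then every edge has length at least~$1$, and the degree constraints
give $\sum_e x_e=3n$. Lemma~\ref{lemma:fractional}, applied to the three rows from left to right, gives
a feasible solution of cost $3(n-1)+4d$. Thus
$$ 3n ~\le~ \LP ~\le~ 3n+4d. $$
A path that runs through the three rows in alternating directions has length $3(n-1)+2d$. One more
edge, of length at most $(n-1)+2d$, closes it to a tour. With Lemma~\ref{lemma:tour} we get
$$ \frac{4n}{1+4/d} ~\le~ \OPT ~\le~ 4n+4d. $$
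Hence $\LP/n\to3$ and $\OPT/n\to4$.
\end{proof}

The only property of the distance used above is that a vector $(a,b)$ has length between
$\max\{|a|,|b|\}$ and $|a|+|b|$. The proof is therefore valid without change for every $L^p$-norm with
$1\le p\le\infty$.

\section{The exact ratio when $d^2+1$ is an even divisor of $n$}\label{sec:exact}

In this section distances are Euclidean. Lemma~3 of~\cite{Hou2014} states that
$\OPT\ge 4n+2d-2-2n/(d+1)$ for $d\ge4$. By taking the two ends of the instance into account, our count
replaces $d+1$ by $d^2+1$. The resulting bound is attained by the z-shaped tours of~\cite{Hou2014}.

\begin{lemma}\label{lemma:sharp}
For $d\ge1$ the instance $G(n,d)$ satisfies
$$ \OPT ~\ge~ 4n+2d-2-\frac{2n}{d^2+1}. $$
Equality holds if $d^2+1$ is an even integer that divides $n$.
\end{lemma}

\begin{proof}
Let $T$ be a tour of length $L$ with $m$ jumps. As $T$ visits three rows, we have $m\ge3$. Mark points as
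in the proof of Lemma~\ref{lemma:tour}. All three points of column $n$ are marked, so at most $m-3$ other
columns contain a marked point. Hence $T$ crosses each of $\ell_1,\ldots,\ell_{n-1}$ at least twice, and
all but at most $m-3$ of them at least four times.

Let $e$ be a jump of $T$ whose right endpoint is as far left as possible. Among the other jumps of $T$
let $f$ be one whose left endpoint is as far right as possible. Suppose that $e$ or $f$ crosses
$\ell_i$. Then on one side of $\ell_i$ there is no entire jump of $T$. Indeed, if $e$ does not lie
entirely on the left, then no jump does. Otherwise it is $f$ that crosses $\ell_i$, and no jump lies
entirely on the right. On that side the three rows form three nonempty sets with no edge of $T$ between
them. Each set is left by at least two edges of $T$, and all these edges cross $\ell_i$. So $\ell_i$ is
crossed at least six times, and at least four times by edges other than $e$ and~$f$.

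Let $h(g)$ be the number of lines $\ell_i$ crossed by an edge $g$, that is, its horizontal extent.
We have shown that
\begin{equation}\label{eq:count}
\sum_{g\in T\setminus\{e,f\}} h(g) ~\ge~ 4(n-1)-2(m-3) ~=~ 4n+2-2m.
\end{equation}
Put $\alpha=(d^2-1)/(d^2+1)$, so that $0\le\alpha<1$. The vector $(\alpha,\,2d/(d^2+1))$ has length~$1$.
By the Cauchy--Schwarz inequality every jump $g$ satisfies
$$ c_g ~\ge~ \alpha h(g)+\frac{2d^2}{d^2+1} ~=~ \alpha h(g)+1+\alpha. $$
Each of the $3n-m$ edges of $T$ inside a row has $c_g=h(g)\ge\alpha h(g)+1-\alpha$. We use $c_e,c_f\ge d$
and apply these two estimates to the remaining edges. With~(\ref{eq:count}) this gives
\begin{eqnarray*}
L &\ge& 2d+\alpha(4n+2-2m)+(1+\alpha)(m-2)+(1-\alpha)(3n-m)\\
  & = & (3+\alpha)n+2d-2.
\end{eqnarray*}
This is the stated bound, since $\alpha=1-2/(d^2+1)$.

Now let $d^2+1=2z$ be an even divisor of $n$. Split the two lower rows into $n/z$ blocks of $z$
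consecutive columns. Cover each block by a path that runs through one row from left to right, returns
along a diagonal, and runs through the other row from left to right. This path has length
$2(z-1)+\sqrt{(z-1)^2+d^2}=3z-2$. Start the first block in the middle row, and join each block to the next
by a unit edge. As $n/z$ is even, the last block ends in the middle row. Two vertical edges and the top
row complete a tour (see Figure~\ref{fig:tour} for $z=3$). Its length is
$$ \frac nz\,(3z-2)+\left(\frac nz-1\right)+2d+(n-1) ~=~ 4n+2d-2-\frac nz, $$
as required.
\end{proof}

The fractional solution in the next lemma is the one from~\cite{Hou2014}, where its optimality is stated
without proof. We certify it by a solution of the dual LP.

\begin{lemma}\label{lemma:lp}
For $n\ge4$ and $d\ge3/2$ the instance $G(n,d)$ satisfies
$$ \LP ~=~ 3n-4+3d+\sqrt{d^2+1}. $$
\end{lemma}

\begin{proof}
Let $A$ be the top row, $B$ the bottom row, and $M$ the middle row without its two end points. Apply
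Lemma~\ref{lemma:fractional} to the following paths, taken from left to right: $B$, $M$, and $A$ extended
at both ends by the vertical edge to the middle row. The paths have total length $3n-5+2d$, and each
triangle has perimeter $1+d+\sqrt{d^2+1}$. So this solution has the stated cost.

For the lower bound put $s=\sqrt{d^2+1}-d$, so that $0<s\le1/3$. Call the end points of $A$ and $B$
\emph{corners}, and let $F$ be the set of the four unit edges at the corners. Put $y_v=1/2+s$ at the
corners, $y_v=(1-s)/2$ at the two end points of the middle row, and $y_v=1/2$ elsewhere. Put
$w_A=w_B=d-1-s/2\ge0$ and $w_M=s/2$. For an edge $e=uv$ define
$$ \lambda_e ~=~ y_u+y_v+\sum_{S\in\{A,B,M\}:~e\in\delta(S)} w_S. $$
We claim that $\lambda_e=c_e+s$ for $e\in F$ and $\lambda_e\le c_e$ for all other edges.
\begin{itemize}
\item Inside $A$ or $B$ we have $\lambda_e=1$ if $e$ contains no corner, $\lambda_e=1+s$ if $e\in F$, and
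      $\lambda_e\le1+2s\le2\le c_e$ otherwise.
\item Inside the middle row we have $\lambda_e\le1$.
\item Between $A$ and $B$ we have $\lambda_e\le2d-1+s\le2d$.
\item Between $A\cup B$ and the middle row we have $\lambda_e\le d$, unless $e$ joins a corner to $M$.
      In that case $\lambda_e=d+s=\sqrt{d^2+1}\le c_e$.
\end{itemize}
Hence every feasible $x$ satisfies
\begin{eqnarray*}
\sum_e c_ex_e &\ge& \sum_e\lambda_ex_e-s\cdot x(F) ~\ge~ 2\sum_v y_v+2(w_A+w_B+w_M)-4s\\
              & = & (3n+6s)+(4d-4-s)-4s ~=~ 3n-4+4d+s,
\end{eqnarray*}
which is the stated value.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $d^2+1\ge4$ be an even integer that divides $n$. Then $G(n,d)$ has integrality ratio
$$ \frac{4n+2d-2-2n/(d^2+1)}{3n-4+3d+\sqrt{d^2+1}}. $$
\end{theorem}

\begin{proof}
We have $n\ge4$ and $d\ge\sqrt3$, so Lemma~\ref{lemma:sharp} and Lemma~\ref{lemma:lp} both apply.
\end{proof}

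The choice $d^2+1=n$ gives Theorem~13 of~\cite{Hou2014}, now for all even $n\ge4$. If $n\ge8$ is a
multiple of~$4$, the choice $d^2+1=n/2$ gives the formula that is stated without proof at the end of
that paper.

\end{document}
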